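\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\M}{\mathbf{H}^m}
\newcommand{\Sp}{\mathbb{S}^{m-1}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}

\title{Quantum limits on products of Heisenberg manifolds:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Letrouit asserts that, on a product of compact Heisenberg manifolds, the restriction of a Quantum Limit (QL) to each stratum of the characteristic cone is a superposition of measures invariant under linear flows in the central variables. We give a short proof on the open stratum, from one commutator estimate and one compactness argument. The conclusion is stronger than the original one: countably many periodic flows suffice.

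On every other stratum the published statement is false, as an explicit example shows. There the same proof yields the statement for a natural marginal of the QL. Finally, we show that our description of the open stratum and of these marginals is optimal.
\end{abstract}

\section{Introduction and main results}

\subsection{Motivation}

This paper revisits the main theorem of \cite{Let}, which concerns high-frequency eigenfunctions of the following operator.

\subsubsection{The sub-Laplacian}
Let $\HH$ be the left quotient of the group $\R^3$, with law
\[ (x,y,z)\star(x',y',z')=(x+x',y+y',z+z'-xy'), \]
by the lattice $\Gamma=(\sqrt{2\pi}\Z)^2\times2\pi\Z$. Fix $m\geq2$. Points of $\M$ are written $q=(q_1,\dots,q_m)$ with $q_j=(x_j,y_j,z_j)$, and $dq$ is the Lebesgue measure. Put
\[ X_j=\partial_{x_j},\quad Y_j=\partial_{y_j}-x_j\partial_{z_j},\quad L_j=-X_j^2-Y_j^2,\quad -\Delta=L_1+\dots+L_m. \]
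The principal symbol $g^*$ of $-\Delta$ vanishes on a cone $\Sigma\subset T^*\M$, whose fibers have coordinates $p_z=(p_{z_1},\dots,p_{z_m})$. Setting $p=p_z/|p_z|$, we identify its sphere bundle $S\Sigma\subset S^*\M$ with $\M\times\Sp$.

\subsubsection{Quantum Limits}
Let $(u_k)$ tend weakly to $0$ in $L^2(\M)$. By \cite{Ger}, along a subsequence there is a finite non-negative measure $\nu$ on $S^*\M$, the \emph{defect measure}, such that
\[ (Au_k,u_k)\longrightarrow\int\sigma_P(A)\,d\nu \]
for all $A$ in the algebra $\Psi^0$ of classical pseudodifferential operators of order $0$. Here $\sigma_P$ is the principal symbol. A \emph{Quantum Limit} (QL) is the defect measure of a sequence $(\varphi_k)$ with $-\Delta\varphi_k=\lambda_k\varphi_k$, $\|\varphi_k\|=1$ and $\lambda_k\to+\infty$. Throughout, measures are finite and non-negative, and their convergence is tested on continuous functions.

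\subsection{Main results on products of Heisenberg manifolds}

\subsubsection{Flows and measures on $S\Sigma$}
For a non-empty $\J\subset\{1,\dots,m\}$, define the stratum
\[ S\Sigma_\J=\M\times F_\J,\qquad F_\J=\{p\in\Sp: p_j\neq0\iff j\in\J\}. \]
The stratum with $\J=\{1,\dots,m\}$ is open and dense in $S\Sigma$. Each $s$ in the simplex $\mathbf S_\J=\{s\in\R_+^\J:\sum s_j=1\}$ gives a vector field on $S\Sigma_\J$,
\[ \vec\rho_s^{\,\J}=\sum_{j\in\J}\sgn(p_j)\,s_j\,\partial_{z_j}. \]
Write $\nu^\J$ for the restriction of $\nu$ to $S\Sigma_\J$. Theorem 2 of \cite{Let} is the assertion that for every QL $\nu$ and every $\J$,
\begin{equation}\label{L}
\nu^\J=\int_{\mathbf S_\J}\nu_s^\J\,dQ^\J(s),\qquad \nu_s^\J\text{ invariant under }\vec\rho_s^{\,\J}\text{ for $Q^\J$-a.e. }s, \tag{L}
\end{equation}
for some measure $Q^\J$ on $\mathbf S_\J$ and some probability measures $\nu_s^\J$ on $S\Sigma_\J$.

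Let $\pi_\J:\M\times\Sp\to\HH^\J\times\Sp$ be the map that forgets $q_i$ for $i\notin\J$. The fields $\vec\rho_s^{\,\J}$ are also defined on $\HH^\J\times F_\J$.

\begin{definition}
A point of $\mathbf S_\J$ is \emph{odd} if it is proportional to a vector of odd integers. A measure on $S\Sigma_\J$, or on $\HH^\J\times F_\J$, is \emph{admissible} if it is a countable sum $\sum_{s\text{ odd}}\mu_s$ of measures, with $\mu_s$ invariant under $\vec\rho_s^{\,\J}$.
\end{definition}

If $\nu^\J$ is admissible, then \eqref{L} holds: normalize the non-zero $\mu_s$, and let $Q^\J$ be the atomic measure that records their masses.

\subsubsection{Main results}

\begin{theorem}\label{t:main}
Let $\nu$ be the QL of a sequence $(\varphi_k)$, and let $\J\neq\varnothing$.
\begin{enumerate}
\item[(1)] If $\J=\{1,\dots,m\}$, then $\nu^\J$ is admissible, and in particular \eqref{L} holds. The same is true for any $\J$ such that each $\varphi_k$ is an eigenfunction of $\sum_{j\in\J}L_j$.
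\item[(2)] For every $\J$, the marginal $(\pi_\J)_*\nu^\J$ is admissible.
\end{enumerate}
\end{theorem}

Theorem \ref{t:main} does not give \eqref{L} for all QLs on the lower strata. No proof can, because that part of the published statement is false.

\begin{theorem}\label{t:counter}
For every non-empty $\J\neq\{1,\dots,m\}$, there is a QL concentrated on $S\Sigma_\J$ that does not satisfy \eqref{L}.
\end{theorem}

The last result shows that admissibility cannot be replaced by a stronger property.

\begin{theorem}\label{t:converse}
Let $\mu^\J$ be admissible measures on $\HH^\J\times F_\J$, for $\J\neq\varnothing$, whose masses add up to $1$. Let $\ell_\J$ be the normalized Lebesgue measure in the variables $q_i$, $i\notin\J$. Then $\sum_\J\mu^\J\otimes\ell_\J$ is a QL.
\end{theorem}

\subsubsection{Comments on the main results}

\paragraph{The corrected statement.}
In part (2), write $(\pi_\J)_*\nu^\J=\sum\mu_s$, and let $h_s$ be the density of $\mu_s$ with respect to the sum. Then $\nu^\J=\sum(h_s\circ\pi_\J)\nu^\J$. Thus \eqref{L} holds for all QLs and all $\J$, provided invariance is tested only on functions independent of $q_i$, $i\notin\J$. In \cite[Section 4.4]{Let}, a general test symbol is replaced by its average over these variables. This is the step that fails, since the measures involved need not be uniform in those variables.

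\paragraph{The converse problem.}
By Theorems \ref{t:main} and \ref{t:converse}, a probability measure on the open stratum is a QL if and only if it is admissible. It was asked in \cite{Let} whether all probability measures of the form \eqref{L} are QLs, and the answer is no. For $m=2$ and $s=(\frac13,\frac23)$, the uniform measure on an orbit of $\vec\rho_s^{\,\{1,2\}}$ is not admissible, because its support contains no orbit with odd parameter.

\subsection{Related work and bibliographical comments}

\paragraph{Quantum Limits of sub-Laplacians.}
Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT} proved that, in the three-dimensional contact case, the part of a QL carried by $S\Sigma$ is invariant under the Reeb flow. Countable decompositions indexed by oscillator levels appear in \cite{FF} for groups of Heisenberg type, in \cite{AR} in dimension three, and in \cite{FFF} for step-two nilmanifolds. On $\M$, the invariance under central flows proved in \cite{FFF} concerns central frequencies comparable to $\lambda_k$, whereas $S\Sigma$ receives all central frequencies much larger than $\sqrt{\lambda_k}$. We know of no treatment of \eqref{L} other than \cite{Let}, and of no earlier correction.

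\paragraph{Origin of the arguments.}
We take three ideas from \cite{Let}, which itself builds on \cite{CHT} and on Weinstein's method \cite{Wei}. They are to localize by functions of commuting operators, to average over the oscillators $L_j/|\partial_{z_j}|$, and to observe that $L_j$ is a first-order operator on each oscillator level. Sorting frequencies by resonance subgroups is familiar on flat tori \cite{AM}, and the topology we put on subgroups is Chabauty's \cite{Cha}. The example in Theorem \ref{t:counter} is a variant of the two-term superposition in \cite[Section 6]{Let}. The proof of Theorem \ref{t:converse} follows the scheme of \cite{JZ} and \cite[Section 5]{Let}.

\paragraph{What is simpler.}
The argument of \cite{Let} takes the limit $k\to\infty$ first and recovers invariance afterwards. It needs a splitting theorem for QLs, Egorov's theorem, joint defect measures for a nested family of cones, an approximate invariance estimate, and an almost everywhere convergence argument to build the disintegration. We use none of these. The densities of the individual oscillator levels (or their marginals) are \emph{exactly} invariant before any limit is taken. It is therefore enough to discard the interference between levels (Lemma \ref{l:average}), and to check that sums of invariant measures form a closed set (Lemma \ref{l:closed}).

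\paragraph{Structure of the paper.}
Section \ref{s:prelim} records two standard facts. Theorem \ref{t:main} is proved in Section \ref{s:main}. Sections \ref{s:counter} and \ref{s:converse} prove Theorems \ref{t:counter} and \ref{t:converse}, and play no role in the proof of Theorem \ref{t:main}.

\section{Preliminaries}\label{s:prelim}

\subsection{Joint eigenfunctions}
Let $D_j=-i\partial_{z_j}$. A function $u$ has \emph{frequency} $\alpha\in\Z^m$ if $D_ju=\alpha_ju$ for all $j$. The operator $-\Delta$ has discrete spectrum, and $L^2(\M)$ has an orthonormal basis $\mathcal B$ of smooth joint eigenfunctions of all the $L_j$ and $D_j$. On an element of $\mathcal B$ with $\alpha_j\neq0$, the eigenvalue of $L_j$ is an odd positive multiple of $|\alpha_j|$. For one factor this is classical (see \cite{Fol} or \cite[Section 3.1]{CHT}), and the general case follows by taking tensor products.

\subsection{Functional calculus}
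The operator $E=\mathrm{Id}-\Delta+\sum D_j^2$ is positive and elliptic. By \cite{See}, $E^{-1/2}$ is a classical pseudodifferential operator with principal symbol $(g^*+|p_z|^2)^{-1/2}$. Hence the commuting self-adjoint operators $T_j=D_jE^{-1/2}$ belong to $\Psi^0$. The principal symbol of $T=(T_1,\dots,T_m)$ is
\[ \tau=p_z/\sqrt{g^*+|p_z|^2}. \]
It takes values in the closed unit ball $\mathbb B\subset\R^m$, and $\{\tau=p\}=\M\times\{p\}\subset S\Sigma$ for $p\in\Sp$. On an eigenfunction of $-\Delta$ with eigenvalue $\lambda$ and frequency $\alpha$,
\begin{equation}\label{e:T}
T=\alpha/\sqrt{1+\lambda+|\alpha|^2}.
\end{equation}
If $(u_k)$ has defect measure $\nu$, then for $f\in C(\M)$ and real $b\in C(\mathbb B)$,
\begin{equation}\label{e:calculus}
\int f\,|b(T)u_k|^2\,dq\longrightarrow\int f\,b(\tau)^2\,d\nu .
\end{equation}
For smooth $f$ and polynomial $b$, this is the definition of $\nu$ with $A=b(T)fb(T)$. The general case follows by uniform approximation, since $\|b(T)\|\leq\sup_{\mathbb B}|b|$.

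\section{Proof of Theorem \ref{t:main}}\label{s:main}

Fix $\J$ and signs $\varepsilon\in\{\pm1\}^\J$. Set
\begin{gather*}
F=\{p\in F_\J:\varepsilon_jp_j>0\text{ for all }j\in\J\},\\
\OO=\{\omega\in\Z^\J:\varepsilon_j\omega_j\text{ is odd and positive for all }j\in\J\},\qquad Z_\omega=\sum_{j\in\J}\omega_j\partial_{z_j}.
\end{gather*}
Summing over $\varepsilon$, it suffices to treat the restriction of $\nu$ to $\M\times F$. On this set each $Z_\omega$, $\omega\in\OO$, is a positive multiple of $\vec\rho_s^{\,\J}$ for an odd $s$.

For $N\geq1$, let $V(\lambda,N)$ be the finite-dimensional space spanned by the elements of $\mathcal B$ with eigenvalue $\lambda$ whose frequency satisfies
\[ \varepsilon_j\alpha_j>N\sqrt{1+\lambda}\qquad\text{for all }j\in\J. \]

\subsection{Localization}

\begin{lemma}\label{l:local}
Let $B\subset F$ be a Borel set, and let $\nu_B=\nu(\,\cdot\times B)$, a measure on $\M$. There are $k_N$ and $b_N\in C(\mathbb B)$ such that $u^N=b_N(T)\varphi_{k_N}$ lies in $V(\lambda_{k_N},N)$, and $|u^N|^2dq\to\nu_B$ as $N\to\infty$.
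\end{lemma}

\begin{proof}
The set $U_N=\{t\in\mathbb B:\varepsilon_jt_j>N\sqrt{1-|t|^2}\text{ for all }j\in\J\}$ is open in $\mathbb B$ and contains $B$. By regularity of $\tau_*\nu$, there are real continuous $b_N$, vanishing outside $U_N$, with $b_N\to\mathbf 1_B$ in $L^2(\tau_*\nu)$. By \eqref{e:T}, $b_N(T)\varphi_k\in V(\lambda_k,N)$. By \eqref{e:calculus},
\[ \lim_{N\to\infty}\lim_{k\to\infty}|b_N(T)\varphi_k|^2dq=\nu_B. \]
Since $C(\M)$ is separable, it suffices to let $k_N$ grow fast enough.
\end{proof}

\subsection{Separation of the oscillator levels}
Grouping the elements of $\mathcal B$, we write each $u\in V(\lambda,N)$ as a finite orthogonal sum in $V(\lambda,N)$,
\begin{equation}\label{e:levels}
u=\sum_{\omega\in\OO}u_\omega,\qquad L_ju_\omega=\omega_jD_ju_\omega\quad(j\in\J).
\end{equation}

\begin{lemma}\label{l:average}
For $f\in C^\infty(\M)$ there is $C_f$, independent of $\lambda$ and $N$, such that
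\[ \Big|\int f|u|^2dq-\sum_\omega\int f|u_\omega|^2dq\Big|\leq\frac{C_f}{N}\|u\|^2\qquad\text{for all }u\in V(\lambda,N). \]
\end{lemma}

\begin{proof}
For $t\in[0,2\pi]^\J$, put $v=\sum_\omega e^{it\cdot\omega}u_\omega$ and $\Phi(t)=(fv,v)$. The difference to be estimated is $\Phi(0)$ minus the mean of $\Phi$, so it suffices to bound each $\partial_{t_j}\Phi$. Let $w=D_j^{-1}v\in V(\lambda,N)$. Then $\partial_{t_j}v=iL_jw$. Since $D_j$ and $L_j$ are symmetric and commute,
\[ \partial_{t_j}\Phi=i\big((D_jfL_j-L_jfD_j)w,w\big)=i\big([D_j,f]L_jw-[L_j,f]v,\,w\big). \]
Here $[D_j,f]$ is multiplication by a smooth function, and
\[ [L_j,f]v=(L_jf)v-2(X_jf)X_jv-2(Y_jf)Y_jv. \]
We have $\|v\|=\|u\|$, and $0\leq L_j\leq\lambda$ on $V(\lambda,N)$. Therefore
\[ \|w\|\leq\frac{\|u\|}{N\sqrt{1+\lambda}},\quad \|L_jw\|\leq\sqrt\lambda\,\|u\|,\quad \|X_jv\|^2+\|Y_jv\|^2=(L_jv,v)\leq\lambda\|u\|^2. \]
The Cauchy--Schwarz inequality gives $|\partial_{t_j}\Phi|\leq C_f'\|u\|^2/N$.
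\end{proof}

\subsection{Sums of invariant measures}
Let $W$ be $\M\times\Sp$ or $\HH^\J\times\Sp$. Denote by $\mathscr K$ the set of measures on $W$ of the form $\sum_{\omega\in\OO}\mu_\omega$, with $\mu_\omega$ invariant under $Z_\omega$. It is stable under addition.

\begin{lemma}\label{l:closed}
A limit of measures in $\mathscr K$ belongs to $\mathscr K$.
\end{lemma}

\begin{proof}
For $\kappa\in\Z^\J$, let $\mathcal C_\kappa$ consist of the $a\in C(W)$ that are multiplied by $e^{i\kappa\cdot\zeta}$ when $(z_j)_{j\in\J}$ is translated by $\zeta$. By Fej\'er's theorem these spaces span a dense subspace of $C(W)$. So a measure is invariant under $Z_\omega$ exactly when it annihilates $\mathcal C_\kappa$ for all $\kappa$ outside the group $\omega^\perp=\{\kappa\in\Z^\J:\kappa\cdot\omega=0\}$.

Identify subsets of $\Z^\J$ with points of the compact metrizable space $\{0,1\}^{\Z^\J}$, and let $\mathscr L$ be the closure of $\{\omega^\perp:\omega\in\OO\}$. Each $\Lambda\in\mathscr L$ is a subgroup of $\Z^\J$, hence finitely generated. It follows that $\mathscr L$ is countable. It also follows that $\Lambda\subset\omega^\perp$ for some $\omega=\omega(\Lambda)\in\OO$, since containing finitely many given generators is an open condition.

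Now let $\sum_\omega\mu^n_\omega\in\mathscr K$ converge to $\mu$. Along a subsequence, the measures $\sum_\omega\mu_\omega^n\otimes\delta_{\omega^\perp}$ converge on the compact space $W\times\mathscr L$. By countability the limit has the form $\sum_\Lambda\mu_\Lambda\otimes\delta_\Lambda$, and $\mu=\sum_\Lambda\mu_\Lambda$. For $a\in\mathcal C_\kappa$ and $g\in C(\mathscr L)$, the function $a\,g(\Lambda)\mathbf 1_{\kappa\notin\Lambda}$ is continuous on $W\times\mathscr L$. Its integral vanishes for every $n$, hence in the limit. As $g$ is arbitrary, $\int a\,d\mu_\Lambda=0$ whenever $\kappa\notin\Lambda$. Thus $\mu_\Lambda$ is invariant under $Z_{\omega(\Lambda)}$, and $\mu\in\mathscr K$.
\end{proof}

\subsection{Invariance and conclusion}
Let $\pi:\M\times\Sp\to W$ be the identity for part (1), and $\pi_\J$ for part (2). Take $B$ and $u^N$ as in Lemma \ref{l:local}, and put $L'=\sum_{i\notin\J}L_i$. Summing \eqref{e:levels} over $j\in\J$ gives $Z_\omega u^N_\omega=i(\lambda_{k_N}-L')u^N_\omega$. Hence
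\[ Z_\omega|u^N_\omega|^2=2\operatorname{Im}\big(\overline{u^N_\omega}\,L'u^N_\omega\big). \]
In part (1), $L'$ acts as a real scalar on $\varphi_{k_N}$, hence on $u^N_\omega$, and the right-hand side is zero. In part (2), its integral over the variables $q_i$, $i\notin\J$, is zero, because $L'$ is a symmetric operator in those variables. In both cases, for any $p\in\Sp$,
\[ \sum_\omega\pi_*\big(|u^N_\omega|^2dq\otimes\delta_p\big)\in\mathscr K. \]
By Lemmas \ref{l:local} and \ref{l:average}, these measures converge to $\pi_*(\nu_B\otimes\delta_p)$. This limit lies in $\mathscr K$ by Lemma \ref{l:closed}.

Finally, partition $F$ into finitely many Borel sets $B_l$ of diameter at most $\eta$, and pick $p^l\in B_l$. As $\eta\to0$, the sum $\sum_l\nu_{B_l}\otimes\delta_{p^l}$ converges to $\nu|_{\M\times F}$, by uniform continuity of the test functions. Lemma \ref{l:closed} gives $\pi_*(\nu|_{\M\times F})\in\mathscr K$. The summands of this measure are non-negative, so they too are concentrated on $\{p\in F\}$. The measure is therefore admissible. \qed

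\section{Proof of Theorem \ref{t:counter}}\label{s:counter}

\subsection{Theta functions}
Let $\theta_0$ be the positive constant of norm $1$ in $L^2(\HH)$. For $k\geq1$, let
\[ \theta_k(x,y,z)=c_k\sum_{r\in\sqrt{2\pi}\Z}e^{ik(z-ry)}e^{-k(x+r)^2/2},\qquad c_k=\big((2\pi)^{3/2}\sqrt{\pi/k}\big)^{-1/2}. \]
This function is invariant under $(x,y,z)\mapsto(x+a,y+b,z+c-ay)$ for $(a,b,c)\in\Gamma$, so it is defined on $\HH$. On the $r$-th term, $-X^2-Y^2$ acts as $-\partial_x^2+k^2(x+r)^2$. Thus $\theta_k$ has eigenvalue $k$ and frequency $k$. Integration over $[0,\sqrt{2\pi})^2\times[0,2\pi)$ gives $\|\theta_k\|=1$.

Expand $I_k=\int_\HH\theta_{k+1}\overline{\theta_k\theta_1}$ as a sum over $(r,r',r'')$. Each term is non-negative, since its integral in $y$ is $0$ or $\sqrt{2\pi}$. Keeping only $r=r'=r''$, we get
\begin{equation}\label{e:I}
I_k\geq c_{k+1}c_kc_1(2\pi)^{3/2}\int_\R e^{-(k+1)x^2}dx=\frac{c_1c_k}{c_{k+1}}\geq\frac{c_1}2 .
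\end{equation}

\subsection{The counterexample}
We may assume $\J=\{1,\dots,d\}$ with $1\leq d<m$. Put
\[ \varphi_k=\tfrac1{\sqrt2}\big(\theta_{k+1}^{\otimes d}\otimes\theta_0+\theta_k^{\otimes d}\otimes\theta_d\big)\otimes\theta_0^{\otimes(m-d-1)}. \]
The two terms are orthogonal and both have eigenvalue $d(k+1)$, so $\varphi_k$ is a normalized eigenfunction. Let $\nu$ be the QL of a subsequence. On both terms, the value \eqref{e:T} of $T$ tends to $p=d^{-1/2}(1,\dots,1,0,\dots,0)\in F_\J$. Applying \eqref{e:calculus} with $f=1$ and $b(t)=|t-p|$, we see that $\nu$ is concentrated on $\M\times\{p\}\subset S\Sigma_\J$.

Consider $f(q)=\overline{\theta_1(q_1)\cdots\theta_1(q_d)}\,\theta_d(q_{d+1})$. On $\M\times\{p\}$ we have $\vec\rho_s^{\,\J}f=-if$ for \emph{every} $s\in\mathbf S_\J$. So \eqref{L} would force $\int f\,d\nu=0$. However, exactly one of the four terms of $f|\varphi_k|^2$ has frequency zero, and \eqref{e:I} gives
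\[ \int f|\varphi_k|^2dq=\tfrac12\theta_0I_k^d\geq\tfrac12\theta_0(c_1/2)^d>0 \]
for all $k$. Hence $\int f\,d\nu\neq0$. \qed

\section{Proof of Theorem \ref{t:converse}}\label{s:converse}

Let $\mathscr Q$ be the set of defect measures of full sequences $(\psi_k)_{k\geq1}$, bounded in $L^2$, with $-\Delta\psi_k=k\psi_k$. Such sequences are orthogonal, hence weakly null. Every probability measure in $\mathscr Q$ is a QL.

\subsection{Reduction to one orbit}
The set $\mathscr Q$ is stable under multiplication by non-negative constants. It is also closed. Indeed, suppose that $(\psi_k^n)_k$ has defect measure $\mu^n$ and that $\mu^n\to\mu$. Fix a countable family of operators, containing $\mathrm{Id}$, whose symbols are dense in $C(S^*\M)$. If $n(k)\to\infty$ slowly enough, testing on this family shows that $(\psi_k^{n(k)})_k$ has defect measure $\mu$.

Next, if $\mu,\mu'\in\mathscr Q$ are mutually singular, then $\mu+\mu'\in\mathscr Q$. To see this standard fact, let $(\psi_k)$ and $(\psi_k')$ be the associated sequences. For $A,R\in\Psi^0$, the operator $A-AR-(\mathrm{Id}-R)^*A$ is compact when $\chi=\sigma_P(R)$ is real. Hence
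\[ \limsup_k|(A\psi_k,\psi'_k)|\leq C\big(\|\chi\|_{L^2(\mu)}+\|1-\chi\|_{L^2(\mu')}\big), \]
with $C$ independent of $\chi$. The right-hand side can be made arbitrarily small, so $(\psi_k+\psi'_k)$ has defect measure $\mu+\mu'$.

For odd $s$ the flow of $\vec\rho_s^{\,\J}$ is periodic. Any invariant measure is therefore a limit of finite positive combinations of uniform measures on orbits: approximate it by finitely supported measures, and average these over a period. Two distinct closed orbits, possibly with different $s$, meet in at most a finite set, and distinct strata are disjoint. It thus suffices to prove that $\sigma\otimes\ell_\J\in\mathscr Q$ when $\sigma$ is the uniform measure on the orbit of one point $(q^0,p)\in\HH^\J\times F_\J$, for one odd $s$.

\subsection{Eigenfunctions concentrating on an orbit}
Let $\varepsilon_j=\sgn(p_j)$. The orbit is generated by $Z_\omega$ for some $\omega\in\OO$ whose entries have greatest common divisor $1$. Viewing $p$ in $\R^\J$, we have $\omega\cdot p>0$. By rounding and B\'ezout's identity, there are $\alpha^k\in\Z^\J$ with
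\[ \omega\cdot\alpha^k=k,\qquad\alpha^k=\frac{k}{\omega\cdot p}\,p+O(1). \]
Let $h_j$ be a Hermite function with $-h_j''+x^2h_j=|\omega_j|h_j$, scaled so that the Schwartz function
\[ G_j(x,y)=\int_\R h_j(x-\varepsilon_j\xi)\,e^{i\xi y-\xi^2}d\xi \]
has norm $1$ in $L^2(\R^2)$. Then $e^{i\varepsilon_jz_j}G_j(x_j,y_j)$ is an eigenfunction of $L_j$ with eigenvalue $|\omega_j|$. We work on the group $(\R^2\times\T)^\J$, where $\T=\R/2\pi\Z$. For $\alpha\in\Z^\J$ with signs $\varepsilon$, the dilated function
\[ g_\alpha=e^{i\alpha\cdot z}\prod_{j\in\J}|\alpha_j|^{1/2}G_j\big(|\alpha_j|^{1/2}x_j,|\alpha_j|^{1/2}y_j\big) \]
satisfies $L_jg_\alpha=\omega_j\alpha_jg_\alpha$.

Let $P(z)=\sum_{\kappa\in\omega^\perp}a_\kappa e^{i\kappa\cdot z}$ be a trigonometric polynomial. For large $k$, the function $\widetilde\psi_k=\sum a_\kappa g_{\alpha^k+\kappa}$ has eigenvalue $k$. Since dilations act continuously on $L^2$, we have $\widetilde\psi_k=Pg_{\alpha^k}+o_{L^2}(1)$. Choose a lift of $q^0$ and periodize:
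\[ \psi_k(q)=\sum_{\gamma\in((\sqrt{2\pi}\Z)^2\times\{0\})^\J}\widetilde\psi_k\big((q^0)^{-1}\star\gamma\star q\big). \]
The series converges locally uniformly with all its derivatives. By left invariance of the $L_j$, it defines an eigenfunction on $\HH^\J$ with eigenvalue $k$. On the fundamental box centered at $q^0$, the terms $\gamma\neq0$ add up to $O(k^{-\infty})$. Hence $|\psi_k|^2dq$ converges to the image $\sigma_P$ of $|P|^2dz$ under the map $z\mapsto q^0\star(0,0,z)$.

Regard $\psi_k$ as a function on $\M$. Its frequencies are $\alpha^k+O(1)$, so \eqref{e:T} and \eqref{e:calculus} show, as in Section \ref{s:counter}, that the defect measure of any subsequence is concentrated on $\M\times\{p\}$. This measure is then determined by its projection to $\M$, and we obtain $\sigma_P\otimes\delta_p\otimes\ell_\J\in\mathscr Q$.

Finally, take $P=|K|^{-1/2}\sum_{\kappa\in K}e^{i\kappa\cdot z}$, where $K$ is a cube with respect to a basis of $\omega^\perp$. As $K$ grows, the Fourier coefficients $|K\cap(K+\kappa)|/|K|$ of $|P|^2$ tend to $\mathbf 1_{\omega^\perp}(\kappa)$. These are the coefficients of the uniform measure on the circle $\R\omega\subset\T^\J$. So $\sigma_P\otimes\delta_p$ tends to a positive multiple of $\sigma$. Since $\mathscr Q$ is closed, $\sigma\otimes\ell_\J\in\mathscr Q$. \qed

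\end{document}
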